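\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\newcommand\Inj{\operatorname{Inj}_{\operatorname{ap}}}
\newcommand\id{\operatorname{id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Av{\operatorname{Av}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Met{\mathbf{Met}}
\newcommand\CMet{\mathbf{CMet}}
\newcommand\Ban{\mathbf{Ban}}
\newcommand\cc{\mathcal C}
\newcommand\cg{\mathcal G}
\newcommand\ch{\mathcal H}
\newcommand\ck{\mathcal K}
\newcommand\cs{\mathcal S}
\newcommand\eps{\varepsilon}
\newcommand\EE{\mathbb E}
\newcommand\HS{\mathrm{HS}}


\begin{document}
\title[Approximate injectivity for proper classes]
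{Approximate injectivity with respect to proper classes of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek and Rosick\'y constructed approximately cellular weak reflections into the class of objects approximately injective w.r.t.\ a set of morphisms with approximately small domains. We determine how far their theorem extends to proper classes with a set of domains. Cellular weak reflections exist iff the class is equivalent to one of its subsets. This holds e.g.\ for every class of operators from finite-dimensional Banach spaces to spaces with the metric approximation property.

Our main result concerns arbitrary codomains. We construct a single finite-dimensional Banach space $A$ such that the homomorphism preorder of all graphs embeds into the consequence relation between isometries with domain $A$. It follows that cellular weak reflections can fail to exist. It also follows that all approximate injectivity classes of Banach spaces are weakly reflective iff Weak Vop\v enka's Principle holds, and that morphisms with domain $A$ already force the principle. For metric spaces and complete metric spaces the same is true with a two-point domain.
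\end{abstract}

\maketitle

\section{Introduction}

In a category enriched over metric spaces, an object $X$ is approximately injective w.r.t.\ $h\colon A\to B$ if the morphisms $gh$, for $g\colon B\to X$, are dense among all morphisms from $A$ to $X$. This concept was studied by Rosick\'y and Tholen \cite{RT}. The principal examples are the categories $\Met$ and $\CMet$ of (complete) metric spaces and nonexpanding maps, with distance $\infty$ allowed, and the category $\Ban$ of real or complex Banach spaces and linear contractions.

Ad\'amek and Rosick\'y \cite[5.28]{AR} proved that the objects approximately injective w.r.t.\ $\ch$ form a weakly reflective subcategory, with approximately cellular weak reflections, provided that the domains of $\ch$ are approximately small. Their theorem is formulated for a class $\ch$. Its proof, however, enumerates all spans with one leg in $\ch$, and thus requires a set. For proper classes, weak reflectivity is known in locally presentable categories under Weak Vop\v enka's Principle, see \cite{AR93}, \cite{W} and \cite[Section 6]{AR}. This leaves two questions. For which classes does the theorem hold? And is a large-cardinal axiom needed in the principal examples, in particular for Banach spaces and finite-dimensional domains?

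We answer the first question for all classes with a set of domains: the theorem holds iff $\ch$ has the same approximately injective objects as one of its subsets (Theorem \ref{T:cell}). We then show that an approximation condition on the individual members of $\ch$ guarantees this (Theorem \ref{T:approx}). In $\Ban$ the theorem thereby extends, with no set-theoretic assumption, to all classes with finite-dimensional domains whose codomains have the metric approximation property.

Most of the paper is devoted to the second question. We find one finite-dimensional Banach space $A$ and isometries $h_L\colon A\to B_L$, indexed by all graphs $L$, such that $h_L$ is an approximate-injectivity consequence of $h_M$ iff there is a homomorphism from $L$ to $M$. We deduce that some class of isometries with domain $A$ admits no approximately cellular weak reflections. We also deduce that the existence of weak reflections of any kind, for all such classes, is \emph{equivalent} to Weak Vop\v enka's Principle (Corollary \ref{C:main}). In $\Met$ and $\CMet$ the role of $A$ is played by a two-point space, and two points are necessary.

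The closest earlier results are the following. By \cite{AR93} and \cite{W}, Weak Vop\v enka's Principle is equivalent to the weak reflectivity of all injectivity classes in \emph{all} locally presentable categories. Prze\'zdziecki \cite{Pr} proved that it is equivalent to the reflectivity of all orthogonality classes of abelian groups, and Casacuberta and Guti\'errez \cite{CG} obtained homotopical versions. These results do not decide the case of $\Ban$. There the graph has to be recovered from an approximate factorization, although any two nonzero spaces are connected by many operators of finite rank. Moreover, the test spaces have to solve the extension problem for every operator defined on $A$. We deal with the first difficulty by means of the averaged traces of Enflo \cite{E} and Szankowski \cite{Sz}. For the second one we combine a theorem of Kislyakov \cite{Ki} and Pisier \cite{Pi} with a random choice of $A$.

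We work in G\"odel--Bernays set theory with the axiom of choice for sets.

\section{Cellular weak reflections}

In this section $\ck$ is a $\Met$-enriched category with weighted limits and colimits, and $\ch$ is a class of its morphisms. We write $f\sim_\eps g$ for $d(f,g)\leq\eps$.

\begin{rem}\label{R:recall}
We use the terminology of \cite[Section 5]{AR}.

(1) An object $X$ is \emph{approximately injective} w.r.t.\ $h\colon A\to B$ if for all $f\colon A\to X$ and $\eps>0$ some $g\colon B\to X$ satisfies $gh\sim_\eps f$. The objects having this property for all $h\in\ch$ form the \emph{approximate injectivity class} $\Inj\ch$. A morphism $h'$ is an \emph{approximate-injectivity consequence} of $h$ if $\Inj\{h\}\subseteq\Inj\{h'\}$.

(2) A \emph{weak reflection} of an object $K$ is a morphism $r\colon K\to\widehat K$ with $\widehat K\in\Inj\ch$ through which every morphism from $K$ to an object of $\Inj\ch$ factorizes.

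(3) An $\eps$-pushout is a universal square commuting up to $\eps$. Transfinite composites of $\eps$-pushouts ($\eps>0$) of members of $\ch$ are called \emph{approximately cellular}. All objects of $\Inj\ch$ are injective w.r.t.\ them, see \cite[5.6 and 5.12]{AR}.

(4) An object $A$ is \emph{approximately small} w.r.t.\ $\ch$ if, for some regular cardinal $\lambda$, every $\lambda$-directed transfinite composite $(k_{ij}\colon K_i\to K_j)_{i\le j\le\mu}$ of approximately cellular morphisms has the following properties for all $\eps>0$. Each $f\colon A\to K_\mu$ satisfies $f\sim_\eps k_{i\mu}f'$ for some $i<\mu$ and some $f'$; and $k_{i\mu}f'\sim_\eps k_{i\mu}f''$ implies $k_{ij}f'\sim_\eps k_{ij}f''$ for some $j<\mu$.

(5) The categories $\Met$, $\CMet$ and $\Ban$ are locally presentable in the enriched sense \cite[6.3]{AR}. Hence all their objects are approximately small w.r.t.\ every class.
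\end{rem}

\begin{theo}[{\cite[5.28]{AR}}]\label{T:AR}
If $\ch$ is a set whose domains are approximately small w.r.t.\ $\ch$, then every object has an approximately cellular weak reflection in $\Inj\ch$.
\end{theo}

\begin{lemma}\label{L:refl}
Let every domain $A$ of a member of $\ch$ have a weak reflection $r_A\colon A\to\widehat A$ in $\Inj\ch$. Then $\Inj\ch$ consists of precisely the objects approximately injective w.r.t.\ all $r_A$.
\end{lemma}

\begin{proof}
Objects of $\Inj\ch$ are injective w.r.t.\ weak reflections. Conversely, let $X$ be approximately injective w.r.t.\ all $r_A$. Given $h\colon A\to B$ in $\ch$, $f\colon A\to X$ and $\eps>0$, choose $f'$ with $f'r_A\sim_\eps f$. Since $\widehat A\in\Inj\ch$, there is $g$ with $gh\sim_\eps r_A$. Then $f'gh\sim_{2\eps}f$.
\end{proof}

When we say that $\ch$ has a set of domains, isomorphic domains are not distinguished.

\begin{theo}\label{T:cell}
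Let $\ch$ be a class with a set of domains, all approximately small w.r.t.\ $\ch$. The following conditions are equivalent:
\begin{enumerate}
\item every object has an approximately cellular weak reflection in $\Inj\ch$;
\item every domain of a member of $\ch$ has one;
\item $\Inj\ch=\Inj\ch_0$ for some set $\ch_0\subseteq\ch$.
\end{enumerate}
\end{theo}

\begin{proof}
(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Choose approximately cellular weak reflections $r_A$ of the domains. Together they use only a set $\ch_0$ of members of $\ch$. An object of $\Inj\ch_0$ is injective w.r.t.\ all $r_A$ by \ref{R:recall}(3), so it lies in $\Inj\ch$ by \ref{L:refl}.

(3)$\Rightarrow$(1). Morphisms approximately cellular for $\ch_0$ are approximately cellular for $\ch$. Thus Theorem \ref{T:AR} applies to $\ch_0$ and yields (1).
\end{proof}

\begin{defi}
Let $\cs$ be a set of objects. A morphism $h\colon A\to B$ is \emph{$\cs$-approximable} if $A\in\cs$ and for every $\eps>0$ there are $S\in\cs$, $t\colon B\to S$ and $j\colon S\to B$ with $jth\sim_\eps h$.
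\end{defi}

Every set of morphisms consists of $\cs$-approximable ones for a suitable $\cs$. Hence the next result contains Theorem \ref{T:AR}.

\begin{theo}\label{T:approx}
Let $\ch$ be a class of $\cs$-approximable morphisms whose domains are approximately small w.r.t.\ $\ch$. Then every object has an approximately cellular weak reflection in $\Inj\ch$.
\end{theo}

\begin{proof}
Given $h\colon A\to B$ in $\ch$, take $t_n\colon B\to S_n$ and $j_n\colon S_n\to B$ with $S_n\in\cs$ and $j_nt_nh\sim_{1/n}h$. We claim that $X\in\Inj\{h\}$ iff for all $n$ and all $f\colon A\to X$ there is $g\colon S_n\to X$ with $gt_nh\sim_{2/n}f$. Sufficiency is clear. For necessity choose $f'$ with $f'h\sim_{1/n}f$ and put $g=f'j_n$.

Thus $\Inj\{h\}$ is determined by the sequence $(t_nh)$ of morphisms between objects of $\cs$. There is only a set of such sequences. For each sequence that arises from some member of $\ch$ choose one such member. The chosen morphisms form a set $\ch_0$ as in \ref{T:cell}(3).
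\end{proof}

\begin{coro}\label{C:MAP}
Let $\ch$ be a class of morphisms in $\Ban$ such that every member $h\colon A\to B$ satisfies one of the following conditions:
\begin{enumerate}
\item $A$ is finite-dimensional and $B$ has the metric approximation property;
\item $A$ is separable and $B$ is weakly compactly generated;
\item $\dim A\le1$.
\end{enumerate}
Then every Banach space has an approximately cellular weak reflection in $\Inj\ch$.
\end{coro}

\begin{proof}
Let $\cs$ represent the separable spaces. It suffices to find contractions $t\colon B\to B$ with separable range and $th\sim_\eps h$. In case (1) there is such a $t$ of finite rank, because $h$ is compact. In the other cases $h[A]$ lies in the separable range of a contractive projection, by \cite{AL} and by the Hahn--Banach theorem, respectively.
\end{proof}

\section{Weak Vop\v enka's Principle}

In this section $\ck$ is one of the categories $\Met$, $\CMet$ and $\Ban$.

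\begin{rem}\label{R:WVP}
(1) A graph is a set with a binary relation. It is convenient to work with \emph{$2$-graphs}, i.e.\ sets with two binary relations $E$ and $R$; graphs are those with $R=\emptyset$. Homomorphisms are the maps preserving both relations, and we write $L\to M$ if one exists.

(2) \emph{Weak Vop\v enka's Principle} says that the dual of the ordered class of ordinals has no full embedding into the category of graphs. It is equivalent to the large-cardinal axiom ``Ord is Woodin'' \cite{W2}, and its negation is consistent with set theory.

(3) Under this principle, every full subcategory of a locally presentable category closed under products and retracts is weakly reflective. This was proved in \cite{AR93} under the Semi-Weak Vop\v enka's Principle, which is equivalent to the weak one by \cite{W}.
\end{rem}

\begin{defi}\label{D:coding}
An object $A$ is a \emph{coding object} if one can assign to every $2$-graph $L$ an isometry $h_L\colon A\to B_L$ and a morphism $c_L\colon A\to Z_L$ so that the following holds for all $L$ and $M$.
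\begin{enumerate}
\item[(a)] If $L\to M$, then $h_M$ factorizes through $h_L$.
\item[(b)] $Z_M$ is injective w.r.t.\ $h_M$.
\item[(c)] Let $\kappa$ be an infinite cardinal. If $c_M$ factorizes through an object of $\Inj\{h_L\}$ of density character at most $\kappa$, then there is a homomorphism from $L$ to $M$ whose image has at most $\kappa$ elements.
\end{enumerate}
\end{defi}

We construct coding objects in Theorems \ref{T:met} and \ref{T:ban}. First we derive the consequences. For the rest of this section $A$ is a coding object.

\begin{propo}\label{P:order}
The following conditions are equivalent:
\begin{enumerate}
\item $L\to M$;
\item $h_L$ is an approximate-injectivity consequence of $h_M$;
\item $Z_M\in\Inj\{h_L\}$.
\end{enumerate}
\end{propo}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(1) follow from (a), (b) and (c), respectively.
\end{proof}

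\begin{theo}\label{T:nocell}
There is a class $\ch$ of isometries with domain $A$ such that $A$ has no approximately cellular weak reflection in $\Inj\ch$.
\end{theo}

\begin{proof}
Let $K_\alpha$ be the complete graph without loops on $\omega_\alpha$, and let $\ch$ consist of all $h_{K_\alpha}$. Every set $\ch_0\subseteq\ch$ is contained in $\{h_{K_\alpha};\alpha\le\beta\}$ for some $\beta$. By \ref{P:order}, the object $Z_{K_\beta}$ lies in $\Inj\ch_0$ but is not approximately injective w.r.t.\ $h_{K_{\beta+1}}$. Now apply Theorem \ref{T:cell}.
\end{proof}

\begin{theo}\label{T:WVP}
The following statements are equivalent:
\begin{enumerate}
\item Weak Vop\v enka's Principle;
\item every approximate injectivity class in $\ck$ is weakly reflective;
\item for every class $\ch$ with a set of domains there is a set $\ch'$ of morphisms with $\Inj\ch=\Inj\ch'$;
\item for every class $\ch$ of isometries with domain $A$, the object $A$ has a weak reflection in $\Inj\ch$.
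\end{enumerate}
\end{theo}

\begin{proof}
Approximate injectivity classes are closed under products and retracts \cite[4.3]{RT}, so (1)$\Rightarrow$(2) follows from \ref{R:WVP}(3). Lemma \ref{L:refl} yields (2)$\Rightarrow$(3), and Theorem \ref{T:AR} yields (3)$\Rightarrow$(4).

(4)$\Rightarrow$(1). Suppose that the principle fails. Then there are graphs $G_\alpha$, indexed by all ordinals, with $G_\alpha\to G_\beta$ iff $\alpha\geq\beta$. They are nonempty. Let $L_\alpha$ be the $2$-graph on $\omega_\alpha\times G_\alpha$ given by
\begin{align*}
(i,x)\,E\,(j,y)&\iff i\ne j,\\
(i,x)\,R\,(j,y)&\iff (x,y)\text{ is an edge of }G_\alpha.
\end{align*}
Let $G_\beta^\circ$ be the $2$-graph on $G_\beta$ in which $E$ is the total relation and $R$ is the edge relation. Form the disjoint union
$$
M_\beta=G_\beta^\circ+\coprod_{\gamma<\beta}L_\gamma .
$$
Then $L_\alpha\to M_\beta$ for all $\alpha$ and $\beta$: for $\alpha<\beta$ use the inclusion, and otherwise use $L_\alpha\to G_\alpha^\circ\to G_\beta^\circ$. Hence, for the class $\ch$ of all $h_{L_\alpha}$, every $Z_{M_\beta}$ lies in $\Inj\ch$.

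Assume that $r\colon A\to W$ is a weak reflection in $\Inj\ch$. Choose an infinite cardinal $\kappa$ bounding the density character of $W$, choose $\alpha$ with $\aleph_\alpha>\kappa$, and put $\beta=\alpha+1$. Since $c_{M_\beta}$ factorizes through $r$, condition \ref{D:coding}(c) provides a homomorphism $\psi\colon L_\alpha\to M_\beta$ whose image has at most $\kappa$ elements.

As $L_\alpha$ is connected w.r.t.\ $E$, this image lies in one summand of $M_\beta$. For a fixed $x\in G_\alpha$, two of the $\aleph_\alpha$ elements $(i,x)$ are merged by $\psi$, so the image contains an $E$-loop. The summand is therefore $G_\beta^\circ$. But then $x\mapsto\psi(0,x)$ is a homomorphism from $G_\alpha$ to $G_{\alpha+1}$, a contradiction.
\end{proof}

\section{Metric spaces}

For metric spaces a direct coding by path metrics is sufficient.

\begin{theo}\label{T:met}
A space of two points at a finite distance is a coding object both in $\Met$ and in $\CMet$.
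\end{theo}

\begin{proof}
After rescaling, $A=\{a,a'\}$ with $d(a,a')=11$. All spaces constructed below are vertex sets of undirected multigraphs with positive integer edge lengths, equipped with the path metric. In particular, they are complete.

(1) Given $L$, let $\Delta_1$ be its diagonal, $\Delta_2=E$ and $\Delta_3=R$. The vertices of $B_L$ are $a$ of height $0$, $a'$ of height $11$, and the following ones of height $i$: the triples $(i,x,y)$ with $1\le i\le3$ and $(x,y)\in\Delta_i$, and the pairs $(i,x)$ with $i\in\{4,5\}$ and $x\in L$. Join each of $a,a'$ to all other vertices, and join $(i,x,y)$ to $(4,x)$ and to $(5,y)$. The length of an edge is the difference of the heights of its ends. The inclusion $h_L\colon A\to B_L$ is an isometry. A homomorphism from $L$ to $M$ induces a map $B_L\to B_M$ preserving heights and edges, which proves \ref{D:coding}(a).

(2) Let $Z^0$ be the single edge $aa'$. To obtain $Z^{n+1}$, consider all ordered pairs $(p,p')$ of vertices of $Z^n$ with $d(p,p')\le11$ which were not used at an earlier step. For each of them add a copy of $B_M$ without the edge $aa'$, identifying its vertices $a,a'$ with $p,p'$. A path crossing such a copy from one end to the other has length at least $11$, so the old distances are unchanged. Put $Z_M=\bigcup Z^n$ and let $c_M$ be the inclusion of $Z^0$. Then \ref{D:coding}(b) holds by construction.

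The copies $B^+$ and $B^-$ attached to $(a,a')$ and $(a',a)$ are embedded isometrically. Every shortest path from $a$ to $a'$ having an inner vertex runs in one of them. Indeed, take an inner vertex added at the latest possible step, say with the copy attached to $(p,p')$. The path can leave the new vertices of this copy only through $p$ and $p'$, and it repeats no vertex. So it crosses the copy from one end to the other, which uses up its whole length $11$. Thus $\{p,p'\}=\{a,a'\}$.

(3) Let $c_M=tr$, where $r\colon A\to W$ and $W\in\Inj\{h_L\}$ has density character at most $\kappa$. Choose $g$ with $gh_L\sim_{1/2}r$ and put $T=tg$. Since distances in $Z_M$ are integers, $T$ fixes $a$ and $a'$, and its image has at most $\kappa$ points.

Let $z\in B_L$ have height $i$ with $1\le i\le5$. Then $Tz$ lies on a shortest path from $a$ to $a'$, at distance $i$ from $a$. The new vertices of $B^-$ have distance at least $6$ from $a$. Hence $Tz$ is a vertex of height $i$ in $B^+\cong B_M$. Write $T(4,x)=(4,\psi x)$ and $T(5,x)=(5,\psi'x)$. The distance between a triple and a pair in $B_M$ equals the difference of their heights only if they are joined by an edge. Therefore $T(i,x,y)=(i,\psi x,\psi'y)$. For $i=1$ this gives $\psi=\psi'$, and for $i=2,3$ it says that $\psi$ is a homomorphism. This proves \ref{D:coding}(c).
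\end{proof}

\section{Graphs and operators}

From now on the scalars are either real or complex. In this section we assign a Banach space $Q_L$ to every $2$-graph $L$ so that an operator $Q_L\to Q_M$ with a large trace on a fixed finite-dimensional piece yields a homomorphism from $L$ to $M$. We write $\Av$ for the arithmetic mean over a finite set, and $\EE$ for the expectation over independent random signs $\sigma_i=\pm1$.

The first step is an $\ell_1$-version of an argument of Prze\'zdziecki \cite{Pr}, who treated integer combinations of homomorphisms by restricting them to countable subgraphs.

\begin{nota}\label{N:V}
Let $\cc$ be the category of $2$-graphs whose underlying sets are subsets of $\mathbb N$. It has continuum many morphisms; we label them injectively by infinite binary sequences. For a $2$-graph $L$ let $X_L$ be the set of all pairs $(\varphi,x)$, where $\varphi\colon C\to C'$ is a morphism of $\cc$ and $x\colon C'\to L$ is a homomorphism. The unique pair with $\varphi=\id_\emptyset$ is denoted by $*$.

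Put $V_L=\ell_1(X_L)$. We consider the following contractions on $V_L$:
$$
d_0e_{(\varphi,x)}=e_{(\id_{C'},x)},\qquad d_1e_{(\varphi,x)}=e_{(\id_C,x\varphi)},
$$
and, for $i\in\mathbb N$, the coordinate projection $p_i$ onto the pairs $(\varphi,x)$ for which the $i$-th digit of the label of $\varphi$ is $1$. We arrange these operators, in a way independent of $L$, into a sequence $f_0,f_1,\dots$ in which each of them occurs infinitely often.

A homomorphism $\psi\colon L\to M$ induces the contraction $V_\psi\colon e_{(\varphi,x)}\mapsto e_{(\varphi,\psi x)}$. It commutes with all $f_k$ and preserves the coordinate at $*$.
\end{nota}

\begin{lemma}\label{L:decode}
Let $\tau\colon V_L\to V_M$ be a bounded operator which commutes with all $f_k$ and satisfies $(\tau e_*)(*)\ne0$. Suppose that its range lies in $\ell_1(X)$, where $X\subseteq X_M$ has at most $\kappa$ elements and $\kappa$ is infinite. Then there is a homomorphism from $L$ to $M$ whose image has at most $\kappa$ elements.
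\end{lemma}

\begin{proof}
(1) Since $\tau$ commutes with all $p_i$, the vector $\tau e_{(\varphi,x)}$ is supported by pairs with first component $\varphi$. We view it as an element of $\ell_1(\Hom(C',M))$. Commutation with $d_0$ shows that it depends on $x$ only; call it $\mu_x$. Commutation with $d_1$ shows that $\mu_{x\varphi}$ is the image of the measure $\mu_x$ under $y\mapsto y\varphi$.

For every countable subset $S\subseteq L$, with the induced relations, choose an isomorphism $x\colon C\to S$ with $C$ in $\cc$. Transport $\mu_x$ along it to $\mu_S\in\ell_1(\Hom(S,M))$. For $S\subseteq S'$ we obtain
\begin{equation}\label{e:marg}
\mu_S(y)=\sum_{y'|S=y}\mu_{S'}(y').
\end{equation}
In particular, the sum of all values of $\mu_S$ is $(\tau e_*)(*)$, so $\mu_S\ne0$.

(2) By \eqref{e:marg}, the norms $\|\mu_S\|\le\|\tau\|$ are nondecreasing in $S$. A countable union of countable sets is countable, so their supremum is attained at some $S_0$. For $S_0\subseteq S\subseteq S'$ there is no cancellation in \eqref{e:marg}, whence
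\begin{equation}\label{e:mono}
|\mu_{S'}(y')|\le|\mu_S(y'|S)|.
\end{equation}
Thus $\max_y|\mu_S(y)|$ is nonincreasing in $S\supseteq S_0$. Its infimum $\gamma$ is again attained, at some $S_1\supseteq S_0$, and so $\gamma>0$.

For $S\supseteq S_1$ the sets $\{y;|\mu_S(y)|=\gamma\}$ are finite and nonempty. By \eqref{e:mono} they form a codirected system under restriction. The limit of such a system is nonempty, and any element of it defines a homomorphism from $L$ to $M$. Its image is covered by the countable images of the second components of the pairs in $X$.
\end{proof}

Next we build the operators $f_k$ into a norm. The construction is modelled on Szankowski's subspaces without the approximation property \cite{Sz}.

\begin{nota}\label{N:Q}
Fix an integer $n>960$, to be specified in \ref{N:A}. Let $\Omega_k$ be the set of binary words of length $n+k$, and let $\Omega=\bigcup_{k\ge0}\Omega_k$. Put $m=2^n$ and $H=\ell_2(\Omega_0)=\ell_2^m$.

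(1) A \emph{type} is a triple $t=(\iota,l,\eta)\in\{0,1\}\times\{0,1\}\times\{\pm1\}$. We identify the types with the numbers $1,\dots,8$. Put $\nu_k=60+\lfloor k/16\rfloor$ and
$$
I_{k,t}=\{16i+8(k\bmod2)+t;\ 0\le i<\nu_k\}.
$$
These sets of positions lie in $\{1,\dots,n+k-1\}$. For distinct pairs $(k,t)$ and $(k',t')$ with $|k-k'|\le1$ they are disjoint.

We partition $\Omega_k$ in two ways. Two words lie in the same \emph{$(k,t)$-block} if they agree on $I_{k,t}$, and on the same \emph{$(k,t)$-line} if they agree outside $I_{k,t}$. A $(k,t)$-line has $2^{\nu_k}$ elements, one in each $(k,t)$-block.

(2) Let $z=(z_\omega)_{\omega\in\Omega}$ be a family in $V_L$. For $\omega\in\Omega_k$ and $t=(\iota,l,\eta)$ put
$$
(\Phi_tz)_\omega=z_{\omega l}-\eta f_k^{\iota}z_\omega,
$$
where $\omega l$ is the word $\omega$ followed by $l$, $f_k^0=\id$ and $f_k^1=f_k$. Define
$$
|z|_{k,t}=\sum_D\ \sum_{x\in X_L}\Big(\sum_{\omega\in D}|(\Phi_tz)_\omega(x)|^2\Big)^{1/2},\qquad
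\|z\|=\sum_{k,t}|z|_{k,t},
$$
with $D$ ranging over the $(k,t)$-blocks. Let $Q_L$ be the space of all $z$ with $\|z\|<\infty$.

(3) By $v\otimes e_\omega$ we denote the family with value $v$ at $\omega$ and $0$ elsewhere. Define $u_L\colon Q_L\to H$ and $s_L\colon H\to Q_L$ by
$$
u_Lz=(z_\omega(*))_{\omega\in\Omega_0},\qquad s_Le_\omega=e_*\otimes e_\omega .
$$
\end{nota}

\begin{rem}\label{R:Q}
(1) We have $2z_\omega=(\Phi_{(0,0,-1)}z)_\omega-(\Phi_{(0,0,1)}z)_\omega$. Hence $\|z_\omega\|\le\|z\|$ and $\|u_L\|\le1$. By Fatou's lemma $Q_L$ is complete. By definition it is isometric to a subspace of an $\ell_1$-sum of Hilbert spaces.

(2) Clearly $u_Ls_L=\id_H$. Only the eight seminorms with $k=0$ can be nonzero on $s_L\xi$, and each of them involves $2^{60}$ blocks. The Cauchy--Schwarz inequality gives $\|s_L\|\le8\cdot2^{30}=2^{33}$.

(3) A homomorphism $\psi\colon L\to M$ induces $Q_\psi\colon Q_L\to Q_M$ by applying $V_\psi$ to every $z_\omega$. Since $V_\psi$ commutes with all $f_k$ and is induced by a map $X_L\to X_M$, the triangle inequality in $\ell_2(D)$ shows that $\|Q_\psi\|\le1$. Moreover, $u_MQ_\psi=u_L$.
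\end{rem}

\begin{propo}\label{P:trace}
Let $T\colon Q_L\to Q_M$ be a bounded operator with
$$
|\tr(u_MTs_L)|>2^{-19}m\|T\|.
$$
If its range has density character at most $\kappa$, where $\kappa$ is infinite, then there is a homomorphism from $L$ to $M$ whose image has at most $\kappa$ elements.
\end{propo}

\begin{proof}
Define bounded operators from $V_L$ to $V_M$ by
$$
T_{\omega',\omega}v=\big(T(v\otimes e_\omega)\big)_{\omega'},\qquad
\tau_k=\Av_{\omega\in\Omega_k}T_{\omega,\omega}.
$$
Observe that $(\tau_0e_*)(*)=\tr(u_MTs_L)/m$. We are going to prove that
\begin{equation}\label{e:step}
\|\tau_{k+1}f_k^\iota-f_k^\iota\tau_k\|\le30\cdot2^{-\nu_k/2}\|T\|\qquad(\iota=0,1).
\end{equation}

(1) Fix $k$, a type $t=(\iota,l,\eta)$ and $v\in V_L$ with $\|v\|\le1$, and write $f=f_k^\iota$. For a $(k,t)$-line $F$ and signs $\sigma_\omega$ put
$$
\rho=\sum_{\omega\in F}\sigma_\omega\,(v\otimes e_\omega+\eta fv\otimes e_{\omega l}).
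$$
We claim that $\|\rho\|\le30|F|^{1/2}$. We have $|\rho|_{k,t}=0$, and $|\rho|_{k',t'}=0$ whenever $|k-k'|>1$. For each remaining pair $(k',t')$, the restriction of $\Phi_{t'}\rho$ to $\Omega_{k'}$ equals $\pm v'$ on a set $F'$ and vanishes elsewhere, for a single vector $v'$. Explicitly:
\begin{itemize}
\item if $k'=k$, then $F'=F$ and $\|v'\|\le2$;
\item if $k'=k+1$, then $F'=\{\omega l;\omega\in F\}$ and $\|v'\|\le1$;
\item if $k'=k-1$, then $F'$ is obtained by deleting the last letter, which is common to all words of $F$, and $\|v'\|\le1$.
\end{itemize}
In each case the words of $F'$ differ only on $I_{k,t}$, which is disjoint from $I_{k',t'}$. So $F'$ lies in one $(k',t')$-block, and $|\rho|_{k',t'}=\|v'\|\,|F|^{1/2}$. The claim follows since $7\cdot2+8+8=30$.

(2) The words of $F$ lie in distinct $(k,t)$-blocks. Therefore
$$
\sum_{\omega\in F}\|(\Phi_tT\rho)_\omega\|\le|T\rho|_{k,t}\le30|F|^{1/2}\|T\|.
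$$
The same number thus bounds the norm of $\EE\sum_{\omega\in F}\eta\sigma_\omega(\Phi_tT\rho)_\omega$, which equals
$$
\sum_{\omega\in F}\big(T_{\omega l,\omega l}fv-fT_{\omega,\omega}v\big)
+\eta\sum_{\omega\in F}\big(T_{\omega l,\omega}v-fT_{\omega,\omega l}fv\big).
$$
Sum over all $(k,t)$-lines and divide by $|\Omega_k|$. The two sums become means over $\Omega_k$, and the bound becomes $30\cdot2^{-\nu_k/2}\|T\|$. Finally, average over $\eta=\pm1$ and $l=0,1$. The second term cancels and the first one becomes $\tau_{k+1}fv-f\tau_kv$. This proves \eqref{e:step}.

(3) We have $\sum_k2^{-\nu_k/2}\le55\cdot2^{-30}$. By \eqref{e:step} with $\iota=0$, the operators $\tau_k$ converge in norm to an operator $\tau$, and
$$
\|\tau-\tau_0\|\le1650\cdot2^{-30}\|T\|\le2^{-19}\|T\|.
$$
Hence $(\tau e_*)(*)\neq0$. Every member of the sequence $(f_k)$ occurs in it infinitely often, so \eqref{e:step} with $\iota=1$ shows that $\tau$ commutes with all $f_k$.

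Take a dense subset of the range of $T$ of cardinality at most $\kappa$. Let $X\subseteq X_M$ be the union of the supports of all $z_\omega$ for $z$ in this subset. Then $|X|\le\kappa$, and all $T_{\omega,\omega}$ take values in $\ell_1(X)$. So does $\tau$, and Lemma \ref{L:decode} applies.
\end{proof}

\section{Banach spaces}

It remains to turn the trace condition of \ref{P:trace} into an extension problem for a finite-dimensional space. On $H=\ell_2^m$ we use the bilinear pairing $\langle\xi,\theta\rangle=\sum\xi_a\theta_a$. For operators on $H$, $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm and $\|\cdot\|_1$ is the trace norm.

The space $A$ will be chosen at random, in the spirit of the spaces with few operators of Gluskin \cite{Gl} and Szarek \cite{Sa}.

\begin{lemma}\label{L:frame}
Let $0<\delta<1$. For every sufficiently large $m$ and $N=m^5$ there are $\theta_1,\dots,\theta_N\in\{\pm1\}^m$ with the following properties.
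\begin{enumerate}
\item[(a)] For all $\xi\in H$,
$$
\Av_j|\langle\xi,\theta_j\rangle|\ge\|\xi\|/6\quad\text{and}\quad\Av_j|\langle\xi,\theta_j\rangle|^2\le4\|\xi\|^2.
$$
\item[(b)] For every contraction $g$ on $H$,
$$
\Av_j\max_i\big|\langle g\theta_j,\theta_i\rangle-\mathbf 1_{i=j}\tr g\big|\le\delta m.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly. We show that each property holds with probability tending to $1$.

(a) By Hoeffding's inequality, outside an event of probability at most $2m^4e^{-m/2}$ we have $|\Av_j\prod_{a\in S}\theta_j(a)|\le m^{-2}$ for all sets $S$ with $1\le|S|\le4$. Let $\|\xi\|=1$, so that $\sum|\xi_a|\le\sqrt m$. Expanding the powers, we get
$$
\big|\Av_j|\langle\xi,\theta_j\rangle|^2-1\big|\le1/m\le1/2,\qquad\Av_j|\langle\xi,\theta_j\rangle|^4\le3+1.
$$
H\"older's inequality gives $\Av_j|\langle\xi,\theta_j\rangle|\ge(1/2)^{3/2}4^{-1/2}\ge1/6$.

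(b) Fix a contraction $g$. The variables
$$
U_j=\max_{i<j}|\langle g\theta_j,\theta_i\rangle|,\quad
U'_j=\max_{i>j}|\langle g\theta_j,\theta_i\rangle|,\quad
U''_j=|\langle g\theta_j,\theta_j\rangle-\tr g|
$$
take values in $[0,2m]$ (an empty maximum is $0$). For $i\ne j$ and fixed $\theta_i$, the number $\langle g\theta_j,\theta_i\rangle$ is a sum with random signs whose coefficient vector has norm at most $\sqrt m$. Its modulus exceeds $m^{3/4}$ with probability at most $4e^{-\sqrt m/4}$. Hence the expectation of $U_j$, conditioned on the preceding vectors, is at most $m^{3/4}+4mNe^{-\sqrt m/4}$. The same holds for $U_j'$, conditioned on the subsequent vectors. The variables $U_j''$ are independent, with second moments at most $2\|g\|_{\HS}^2\le2m$.

For large $m$ all three (conditional) expectations are thus at most $\delta m/10$. By Azuma's inequality, each of the means $\Av_jU_j$, $\Av_jU'_j$ and $\Av_jU''_j$ exceeds $\delta m/5$ with probability at most $e^{-\delta^2N/800}$. The contractions have a $\delta/10$-net of cardinality at most $(30/\delta)^{2m^2}$. Since $N=m^5$, with probability tending to $1$ the left-hand side of (b) is at most $3\delta m/5$ on the whole net. Changing $g$ by at most $\delta/10$ changes it by at most $\delta m/5$.
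\end{proof}

\begin{nota}\label{N:A}
Put $\delta=2^{-108}$. Fix $n>960$ so that Lemma \ref{L:frame} applies to $m=2^n$, and fix vectors $\theta_j$ as in that lemma. Define $q\colon\ell_\infty^N\to H$ and $q'\colon H\to\ell_\infty^N$ by
$$
qx=\Av_jx_j\theta_j,\qquad q'\xi=(\langle\xi,\theta_j\rangle)_{j\le N}.
$$
Our finite-dimensional space is
$$
A=\ker q\subseteq\ell_\infty^N.
$$
\end{nota}

\begin{rem}\label{R:q}
(1) By duality, \ref{L:frame}(a) says that $\|qx\|\le2(\Av_j|x_j|^2)^{1/2}$, and that every $\xi\in H$ equals $qx$ for some $x$ with $\|x\|_\infty\le6\|\xi\|$.

(2) For an operator $F=(F_{ji})$ on $\ell_\infty^N$ put $\lambda(F)=\Av_jF_{jj}$. Then $|\lambda(F)|\le\|F\|$ and
\begin{equation}\label{e:scalar}
\|qFq'-\lambda(F)\id_H\|_1\le\delta m\|F\|.
\end{equation}
Indeed, for every contraction $g$ we have
$$
\tr\big(g(qFq'-\lambda(F)\id_H)\big)=\Av_j\sum_iF_{ji}\big(\langle g\theta_j,\theta_i\rangle-\mathbf 1_{i=j}\tr g\big).
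$$
Now use $\sum_i|F_{ji}|\le\|F\|$ and \ref{L:frame}(b).

(3) Let $y_1,\dots,y_r$ be vectors in an $\ell_1$-sum of Hilbert spaces, with components $y_{i,\alpha}$. Then
\begin{equation}\label{e:cotype}
\Big(\sum_i\|y_i\|^2\Big)^{1/2}\le\sum_\alpha\Big(\sum_i\|y_{i,\alpha}\|^2\Big)^{1/2}\le2\,\EE\Big\|\sum_i\sigma_iy_i\Big\|.
\end{equation}
The first inequality is Minkowski's. The second one is Khintchine's inequality in each Hilbert summand; comparison of the second and fourth moments gives it with the constant $\sqrt3$.
\end{rem}

By a \emph{weight} we mean a vector $w\in[1/2,\infty)^N$ with $\Av_jw_j=1$. We write $\|x\|_{p,w}=(\Av_jw_j|x_j|^p)^{1/p}$. The next lemma is a finite-dimensional form of the theorem of Kislyakov \cite{Ki} and Pisier \cite{Pi} on subspaces with a reflexive annihilator. We include a proof, by Maurey's extrapolation method, because we need a constant independent of $m$.

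\begin{lemma}\label{L:KP}
Let $Y$ be a subspace of an $\ell_1$-sum of Hilbert spaces. For every contraction $f\colon A\to Y$ there is a weight $w$ with $\|fa\|\le1400\|a\|_{2,w}$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $\pi<\infty$ be the $2$-summing norm of $f$. That is, $\pi$ is the supremum of $(\sum_i\|fa_i\|^2)^{1/2}$ over all finite families in $A$ with $\max_j\sum_i|a_i(j)|^2\le1$. By Pietsch's theorem \cite[2.12]{DJT} there is a probability vector $\mu$ with $\|fa\|^2\le\pi^2\sum_j\mu_j|a(j)|^2$. For the weight $w_j=(1+N\mu_j)/2$ we get
$$
\|fa\|\le\sqrt2\,\pi\|a\|_{2,w}.
$$
It suffices to prove $\pi\le973$.

Let $a\in A$ with $\|a\|_{4,w}\le1$, and let $t>0$. Let $b$ agree with $a$ where $|a(j)|>t$ and vanish elsewhere. Then $\|b\|_{2,w}\le1/t$. By \ref{R:q}(1) we have $\|qb\|\le3/t$, and there is $b'$ with $qb'=qb$ and $\|b'\|_\infty\le18/t$. Both summands in $a=(a-b+b')+(b-b')$ lie in $A$. Hence
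$$
\|fa\|\le t+\frac{18}t+\sqrt2\,\pi\frac{19}t\le t+\frac{18+27\pi}t .
$$
Choosing $t=(18+27\pi)^{1/2}$, we see that $\|fa\|\le2t\|a\|_{4,w}$ for all $a\in A$.

For a family $(a_i)$ as above, $\EE\|\sum_i\sigma_ia_i\|_{4,w}^4\le3$. So \eqref{e:cotype} yields
$$
\pi\le2\cdot2t\cdot3^{1/4}\le6(18+27\pi)^{1/2},
$$
which implies $\pi\le973$.
\end{proof}

\begin{nota}\label{N:Z}
Let $\cg$ be the set of all contractions $g$ on $H$ with $\|g\|_1\le\delta m$. Put
$$
Y_L=Q_L\oplus_1\ell_1(\cg,H).
$$
This is a subspace of an $\ell_1$-sum of Hilbert spaces. We regard $Q_L$ as a subspace of $Y_L$ and denote the injection of the $g$-th copy of $H$ by $i_g$. Define a contraction $v_L\colon Y_L\to H$ by $v_L(z,(\xi_g))=u_Lz+\sum_gg\xi_g$. Form the pullbacks
\begin{align*}
P_L&=\{(x,z)\in\ell_\infty^N\oplus_\infty Q_L;\ qx=u_Lz\},\\
Z_L&=\{(x,y)\in\ell_\infty^N\oplus_\infty Y_L;\ qx=v_Ly\}.
\end{align*}
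We regard $A$ as a subspace of both via $a\mapsto(a,0)$. Finally, put $K=11000$.
\end{nota}

\begin{propo}\label{P:extend}
Every contraction $f\colon A\to Z_L$ extends to an operator $P_L\to Z_L$ of norm at most $K$.
\end{propo}

\begin{proof}
(1) Let $f'\colon A\to\ell_\infty^N$ and $f''\colon A\to Y_L$ be the components of $f$. By the Hahn--Banach theorem, $f'$ extends to a contraction $F'$ on $\ell_\infty^N$. Choose a weight $w$ for $f''$ as in \ref{L:KP}. Let $F''\colon\ell_\infty^N\to Y_L$ be the $\|\cdot\|_{2,w}$-orthogonal projection onto $A$ followed by $f''$. Then $F''$ extends $f''$ and $\|F''\|\le1400$.

The operator $qF'-v_LF''$ vanishes on $A$. So there is an operator $g$ on $H$ with
\begin{equation}\label{e:g}
gq=qF'-v_LF'',
\end{equation}
and $\|g\|\le6(2+1400)$ by \ref{R:q}(1).

(2) We show that $g$ is close to a scalar in the trace norm. Let $D$ be the diagonal operator on $\ell_\infty^N$ with entries $1/w_j$. Then $\|D\|\le2$, and $\lambda(D)\ge1$ by Jensen's inequality. The range of $Dq'$ is $\|\cdot\|_{2,w}$-orthogonal to $A$, hence $F''Dq'=0$. For $J=qDq'$, equation \eqref{e:g} thus gives
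$$
gJ=qF'Dq'.
$$
By the Cauchy--Schwarz inequality and \ref{L:frame}(a),
$$
\langle J\xi,\bar\xi\,\rangle=\Av_j\frac{|\langle\xi,\theta_j\rangle|^2}{w_j}\ge\big(\Av_j|\langle\xi,\theta_j\rangle|\big)^2\ge\frac{\|\xi\|^2}{36}.
$$
So $J$ is invertible and $\|J^{-1}\|\le36$. Put $\lambda=\lambda(F'D)/\lambda(D)$. Then $|\lambda|\le2$ and
$$
(g-\lambda\id)J=\big(qF'Dq'-\lambda(F'D)\id\big)-\lambda\big(qDq'-\lambda(D)\id\big).
$$
By \eqref{e:scalar} the right-hand side has trace norm at most $6\delta m$. Consequently $\|g-\lambda\id\|_1\le216\,\delta m$. Since also $\|g-\lambda\id\|\le9000$, we can write
$$
g=\lambda\id+9000\,g_0\quad\text{with }g_0\in\cg.
$$

(3) For $(x,z)\in P_L$ put
$$
F(x,z)=\big(F'x,\ F''x+\lambda z+9000\,i_{g_0}u_Lz\big).
$$
The image of the second component under $v_L$ is
$$
v_LF''x+gu_Lz=v_LF''x+gqx=qF'x.
$$
Thus $F$ takes values in $Z_L$. It extends $f$, and $\|F\|\le1400+2+9000\le K$.
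\end{proof}

The summands indexed by $\cg$ were needed for the preceding proposition. We now show that they contribute little to the trace.

\begin{propo}\label{P:back}
Let $T\colon P_L\to Z_M$ be an operator of norm at most $2K$ which is the identity on $A$. If its range has density character at most $\kappa$, where $\kappa$ is infinite, then there is a homomorphism from $L$ to $M$ whose image has at most $\kappa$ elements.
\end{propo}

\begin{proof}
The projection $P_L\to Q_L$ has kernel $A$, and by \ref{R:q}(1) every $z$ has a preimage of norm at most $6\|z\|$. Hence
$$
T(x,z)=(x+Rz,\,Sz)
$$
for operators $R\colon Q_L\to\ell_\infty^N$ and $S\colon Q_L\to Y_M$ with $\|R\|\le18K$ and $\|S\|\le12K$. Since $T$ takes values in $Z_M$, we have $u_L+qR=v_MS$. Denote the components of $S$ by $S'\colon Q_L\to Q_M$ and $S_g\colon Q_L\to H$. Composing with $s=s_L$ and taking traces, we get
\begin{equation}\label{e:tr}
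m+\tr(qRs)=\tr(u_MS's)+\sum_{g\in\cg}\tr(gS_gs).
\end{equation}

Recall that $\|s\|\le2^{33}$, and note that $36K<2^{19}$. By \ref{R:q}(1),
$$
\|qRs\|_{\HS}^2\le4\Av_j\sum_{\omega\in\Omega_0}|(Rse_\omega)_j|^2\le4\|Rs\|^2.
$$
Therefore $|\tr(qRs)|\le\sqrt m\,\|qRs\|_{\HS}\le2^{52}\sqrt m\le m/4$.

Every $g\in\cg$ satisfies $\|g\|_{\HS}^2\le\|g\|\,\|g\|_1\le\delta m$. By \eqref{e:cotype},
$$
\sum_g\|S_gs\|_{\HS}\le2\,\EE\Big\|Ss\sum_{\omega\in\Omega_0}\sigma_\omega e_\omega\Big\|\le24K\cdot2^{33}\sqrt m\le2^{52}\sqrt m.
$$
So the last sum in \eqref{e:tr} has modulus at most $2^{52}\sqrt\delta\,m=m/4$.

We conclude that $|\tr(u_MS's)|\ge m/2$, whereas $\|S'\|\le12K<2^{18}$. The range of $S'$ is a continuous image of the range of $T$. Thus Proposition \ref{P:trace} applies to $S'$.
\end{proof}

\begin{theo}\label{T:ban}
The finite-dimensional space $A$ is a coding object in $\Ban$.
\end{theo}

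\begin{proof}
Let $B_L$ be the space $P_L$ with the norm
$$
\|b\|'=\inf_{a\in A}\big(\|a\|+K\|b-a\|\big).
$$
Then $\|b\|\le\|b\|'\le K\|b\|$, and the two norms agree on $A$. Let $h_L\colon A\to B_L$ and $c_L\colon A\to Z_L$ be the inclusions. We verify the conditions of \ref{D:coding}.

(a) By \ref{R:Q}(3), a homomorphism $\psi\colon L\to M$ yields the contraction $(x,z)\mapsto(x,Q_\psi z)$ from $P_L$ to $P_M$. It is the identity on $A$, hence it is also a contraction from $B_L$ to $B_M$.

(b) Let $f\colon A\to Z_M$ be a contraction and $F$ its extension from \ref{P:extend}. For all $a\in A$ we have $\|Fb\|\le\|fa\|+\|F(b-a)\|\le\|a\|+K\|b-a\|$. Thus $F$ is a contraction on $B_M$.

(c) Let $c_M=tr$, where $r\colon A\to W$ and $W\in\Inj\{h_L\}$ has density character at most $\kappa$. Put $r_0=r$. Given a contraction $r_i\colon A\to W$, choose a contraction $g_i\colon B_L\to W$ with $g_ih_L\sim_{1/2}r_i$ and put $r_{i+1}=2(r_i-g_ih_L)$. The operator $g=\sum_i2^{-i}g_i$ has norm at most $2$ and satisfies $gh_L=r$. Hence $tg$ is the identity on $A$ and has norm at most $2K$ on $P_L$. Its range lies in $t[W]$, so Proposition \ref{P:back} provides the required homomorphism.
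\end{proof}

Theorems \ref{T:nocell}, \ref{T:WVP}, \ref{T:met} and \ref{T:ban} together give our main result.

\begin{coro}\label{C:main}
Let $\ck=\Ban$ and let $A$ be the finite-dimensional space of \ref{N:A}; or let $\ck$ be $\Met$ or $\CMet$ and let $A$ consist of two points at a finite distance. Then there is a class $\ch$ of isometries with domain $A$ for which $A$ has no approximately cellular weak reflection in $\Inj\ch$. Moreover, the following statements are equivalent:
\begin{enumerate}
\item Weak Vop\v enka's Principle;
\item every approximate injectivity class in $\ck$ is weakly reflective;
\item $\Inj\ch$ is weakly reflective for every class $\ch$ of isometries with domain $A$.
\end{enumerate}
\end{coro}

\begin{rem}
(1) Thus the assumption on the codomains in \ref{C:MAP}(1) cannot be omitted, and neither can approximability in Theorem \ref{T:approx}.

(2) Rosick\'y \cite[6.7]{R} characterized the approximate injectivity classes in $\Ban$ given by morphisms with finite-dimensional domains and separable codomains. No bound on the codomains covers all classes given by finite-dimensional domains. Indeed, the classes $\Inj\{h_{K_\alpha}\}$ from the proof of \ref{T:nocell} are pairwise distinct by \ref{P:order}, whereas morphisms between spaces of density character at most $\kappa$ define only a set of classes.

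(3) In $\Met$ and $\CMet$ two points are optimal. A morphism whose domain has at most one point is approximable by the spaces with at most one point, so Theorem \ref{T:approx} applies to every class of such morphisms. In $\Ban$ a coding object has dimension at least $2$ by \ref{C:MAP}(3). The dimension of our space $A$ is very large, and we have not determined the least possible one.
\end{rem}

\end{document}
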